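# Dimension-free Korn–Sobolev inequalities in Gauss space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian Sobolev inequalities are established for the symmetric gradient of vector fields, with constants independent of the dimension and with optimal target spaces. The endpoint $L^1$, where Korn's inequality fails, is included. At the opposite endpoint $L^\infty$, the optimal target turns out to be strictly larger than for the full gradient, a phenomenon with no Euclidean counterpart. The best constant in the associated exponential inequality is found, and extremal fields are shown to exist.

## 1. Introduction and main results

The symmetric gradient of a vector field $u\colon\mathbb R^n\to\mathbb R^n$ is the matrix
$$\mathcal Eu=\tfrac12\big(\nabla u+(\nabla u)^T\big).$$
It vanishes exactly on the space $\mathcal R$ of rigid displacements $b+Ax$, with $A$ skew-symmetric. We study the integrability that $u$ inherits from $\mathcal Eu$ when $\mathbb R^n$ carries the standard Gauss measure $\gamma_n$. Throughout, $|A|$ is the Hilbert–Schmidt norm of a matrix and $|A|_{\rm op}$ is its operator norm.

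For the full gradient the picture is well understood. Gross [10] proved that $\nabla u\in L^2$ implies $u\in L^2\log L$, and Ledoux [13] that $\nabla u\in L^1$ implies $u\in L(\log L)^{1/2}$. Optimal rearrangement-invariant targets were found in [9, 15]. The constants in these results do not depend on $n$, and this is what makes them usable in infinite dimensions.

For the symmetric gradient there is an equally complete theory with respect to Lebesgue measure. Korn's inequality, which bounds $\nabla u$ by $\mathcal Eu$, fails in $L^1$ [17]. The $L^1$ Sobolev inequality nevertheless holds for $\mathcal Eu$, as shown by Strauss [20], and so does its Lorentz refinement [19]. Breit and Cianchi [5] proved that $\mathcal E$ and $\nabla$ satisfy exactly the same embeddings between rearrangement-invariant spaces. All these arguments yield constants that depend on $n$.

Much less is available in Gauss space. Carrapatoso, Dolbeault, Hérau, Mischler and Mouhot [6], motivated by kinetic theory, obtained sharp dimension-free Korn and Poincaré–Korn inequalities in $L^2(\gamma_n)$. Dimension-free Korn inequalities in $L^p$, $1<p<\infty$, for Lebesgue measure and Muckenhoupt weights, are due to Cassese [7]. Integrability of $|\mathcal Eu|$ is also the regularity hypothesis in the theory of flows on Wiener space of Ambrosio and Figalli [2]. As far as we know, it has remained open whether the dimension-free Gaussian Sobolev inequalities hold for $\mathcal E$ at the endpoints, where no Korn inequality can be used. Even a dimension-free Poincaré inequality in $L^1$ seems to be unknown.

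We answer this question. Set $\ell(s)=\log(e/s)$, and let $u^*$ be the decreasing rearrangement of $|u|$ with respect to $\gamma_n$. The orthogonal projection onto $\mathcal R$ is
$$\Pi u(x)=\int u\,d\gamma_n+\Big(\int u(y)\otimes y\,d\gamma_n(y)\Big)^{\rm skew}x .$$
Given a rearrangement-invariant space $X$, we write $E^1X$ for the set of fields $u\in L^1(\gamma_n;\mathbb R^n)$ whose distributional symmetric gradient is a function with $|\mathcal Eu|\in X$.

**Theorem 1.1 [Endpoint inequality].** *There exists an absolute constant $C$ such that, for every $n\ge1$ and every $u\in E^1L^1$, the field $\Pi u$ is well defined and*
$$\int_0^1(u-\Pi u)^*(s)\sqrt{\ell(s)}\,ds\le C\int_{\mathbb R^n}|\mathcal Eu|\,d\gamma_n. \tag{1.1}$$

The left-hand side is the norm of $L(\log L)^{1/2}$. The fields $u=Sx$, with $S$ symmetric, show that no essentially smaller matrix norm can be used on the right.

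Theorem 1.1 is the model case of a result for all spaces with positive lower Boyd index. This means that, for some $c>0$ and $\delta\in(0,1]$,
$$\|f(M\,\cdot)\|_X\le c\,M^{-\delta}\|f\|_X\qquad\text{for } M\ge1, \tag{1.2}$$
where functions on $(0,1)$ are extended by zero. Examples are $L^p$ with $1\le p<\infty$ and all Orlicz spaces satisfying the $\Delta_2$ condition. We call a target *optimal* if it is contained in every rearrangement-invariant space that can replace it in the given dimension.

**Theorem 1.2 [Optimal targets].** *Let $X$ satisfy (1.2). There exists a constant $C_X$, independent of $n$, such that*
$$\big\|\sqrt\ell\,(u-\Pi u)^*\big\|_X\le C_X\|\mathcal Eu\|_X \tag{1.3}$$
*for every $u\in E^1X$. The target is optimal for every $n\ge1$. In particular, the optimal target for $X=L^p$, $1\le p<\infty$, is $L^p(\log L)^{p/2}$.*

As a consequence, the spaces $LD^p$ on Wiener space introduced in [2] embed into $L^p(\log L)^{p/2}$ for every $p\in[1,\infty)$; see Section 7.

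The targets in Theorem 1.2 agree with those for the full gradient. This agreement persists in exponential spaces, but not in $L^\infty$, where the target for the full gradient is $\exp L^2$.

**Theorem 1.3 [Exponential and $L^\infty$ norms].**

(i) *Let $\beta>0$. There exists a constant $C_\beta$, independent of $n$, such that*
$$\|u-\Pi u\|_{\exp L^{2\beta/(2+\beta)}}\le C_\beta\|\mathcal Eu\|_{\exp L^\beta}$$
*for every $u\in E^1\exp L^\beta$. The target is optimal for every $n\ge1$.*

(ii) *There exists an absolute constant $C$ such that*
$$\|u-\Pi u\|_{\exp(L/\log L)^2}\le C\|\mathcal Eu\|_{L^\infty}$$
*for every $u\in E^1L^\infty$. The target is optimal for every $n\ge2$.*

Thus the equivalence theorem of [5] is false in Gauss space.

The inequality in Part (ii) has a sharp form of Moser type. Fix $\Lambda\ge\sqrt2$, and consider the fields $u\in E^1L^\infty$ such that
$$\Pi u=0,\qquad |\mathcal Eu|_{\rm op}\le1,\qquad |\mathcal Eu|\le\Lambda\quad\text{a.e.} \tag{1.4}$$
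In a fixed dimension the last condition is automatic with $\Lambda=\sqrt n$. The field $u=x$ shows that it is needed for bounds uniform in $n$. We ask for which $\theta>0$ one has
$$\sup_u\int_{\mathbb R^n}\exp\Big(\frac{\theta\,|u|^2}{\log^2(e+|u|)}\Big)\,d\gamma_n<\infty, \tag{1.5}$$
the supremum being taken under the constraints (1.4).

**Theorem 1.4 [Sharp constant].** *Let $n\ge2$ and $\Lambda\ge\sqrt2$.*

(i) *If $0<\theta\le\frac18$, then (1.5) holds, with a bound depending only on $\Lambda$.*

(ii) *If $\theta>\frac18$, then the integral in (1.5) diverges for some field satisfying (1.4).*

**Theorem 1.5 [Existence of maximizers].** *Let $n\ge2$, $\Lambda\ge\sqrt2$ and $0<\theta\le\frac18$. Then the supremum in (1.5) is attained.*

We do not determine the optimal target for every space violating (1.2). For such spaces our general result is the moment estimate (7.2).

## 2. Outline of the approach

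**Random spheres.** The Maurey–Pisier proof of Gaussian Poincaré inequalities [18] restricts a function to a random circle $\alpha\mapsto\xi_\alpha$. For a vector field, the derivative of $u(\xi_\alpha)\cdot\xi_\alpha'$ involves the trace of $\mathcal Eu$ and the term $u(\xi_\alpha)\cdot\xi_\alpha$. Neither is pointwise controlled by $|\mathcal Eu|$ uniformly in $n$. We restrict $u$ to a random two-dimensional sphere instead. There both terms contribute only multiples of the metric, which the Cauchy–Riemann operator does not see.

The resulting identity is a version of the classical formula for the variation of a cross-ratio under a quasiconformal deformation (see [1]). Two-dimensional slices also underlie the complex method of rotations of Iwaniec and Martin [11].

**Rearrangement estimate.** The identity yields a pointwise bound for $u^*$. At the level of measure $s$ we use points at angular distance comparable to $\ell(s)^{-1/2}$. Hypercontractivity shows that such a step usually leaves the level set, as in Ledoux's semigroup approach to isoperimetry [14].

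For the full gradient, different levels are then decoupled by truncation, which is incompatible with $\mathcal E$. Our substitute is the observation that, after a negligible family of spheres is discarded, each sphere contributes substantially at no more than two scales.

**Sharp constant and maximizers.** When two points in the identity merge, the mass of its kernel grows logarithmically. The exact rate gives the constant $\frac18$, and it is matched by the linearization of John's logarithmic spiral [12]. Existence of maximizers follows the scheme of Cianchi, Musil and Pick [8]: a slightly larger integrand is still admissible at the threshold, and this gives equi-integrability.

**Article structure.** Section 3 fixes the background. The identity is proved in Section 4 and the rearrangement estimate in Section 5. Trial fields are constructed in Section 6, and the proofs of the theorems are completed in Sections 7 and 8.

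## 3. Function spaces

The letter $C$ denotes absolute constants, unless a dependence is indicated. No constant depends on $n$.

**Rearrangements.** We use the following facts from [3, Chapters 2 and 3]. A rearrangement-invariant space $X$ on $(0,1)$ defines a norm $\|f\|_X=\|f^*\|_X$ on every probability space. It has the Fatou property and embeds into $L^1$, and $\|f(\cdot/M)\|_X\le M\|f\|_X$ for $M\geq 1$.

We write $f\prec g$ if $\int_0^sf^*\le\int_0^sg^*$ for all $s$. This implies $\|f\|_X\le\|g\|_X$. If a linear operator $\mathcal S$ has norm at most $C$ on both $L^1$ and $L^\infty$, then $\mathcal Sf\prec Cf$. By Ryff's theorem, for every measurable $u$ there is a measure-preserving map $\sigma\colon(\mathbb R^n,\gamma_n)\to(0,1)$ such that
$$|u|=u^*\circ\sigma\quad\text{a.e.} \tag{3.1}$$

The Orlicz spaces $\exp L^\beta$ and $\exp(L/\log L)^2$ are built on Young functions behaving like $e^{t^\beta}$ and $e^{(t/\log t)^2}$ near infinity. Their norms are equivalent, respectively, to
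$$\sup_s \frac{f^*(s)}{\ell(s)^{1/\beta}}\qquad\text{and}\qquad\sup_s\frac{f^*(s)}{\sqrt{\ell(s)}\,\log(e\ell(s))}.$$

**Gaussian estimates.** For the standard facts used here, see [4]. The Mehler operator is
$$T_\lambda f(x)=\int f\big(\lambda x+\sqrt{1-\lambda^2}\,y\big)\,d\gamma_n(y),\qquad 0\le\lambda\le1.$$
It multiplies Hermite polynomials of degree $k$ by $\lambda^k$. Nelson's theorem [16] states that
$$\|T_\lambda f\|_p\le\|f\|_q\qquad\text{if }1<q\le p\text{ and }\lambda^2(p-1)\le q-1. \tag{3.2}$$
It applies to vector fields, since $|T_\lambda f|\le T_\lambda|f|$.

Let $G$ be an $n\times3$ matrix with independent standard Gaussian entries. Set
$$\omega_\alpha=(\cos\alpha,\sin\alpha,0),\qquad \xi_\alpha=G\omega_\alpha,\qquad\eta=Ge_3. \tag{3.3}$$
The matrix $G$ maps any orthonormal triple to three independent vectors with law $\gamma_n$. In particular, $\eta$ is independent of the family $(\xi_\alpha)$. By (3.2), for every Borel set $B$ and $0<\alpha<\pi/2$,
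$$\mathbb P(\xi_0\in B,\ \xi_\alpha\in B)=\|T_{\sqrt{\cos\alpha}}\,\chi_B\|_2^2\le\gamma_n(B)^{\frac2{1+\cos\alpha}}\le\gamma_n(B)^{1+\frac{\alpha^2}4}. \tag{3.4}$$

For any matrix $A$, Gaussian concentration gives $\mathbb P(|A\eta|>|A|+t|A|_{\rm op})\le e^{-t^2/2}$. Hence, by Stirling's formula,
$$\|A\eta\|_p\le|A|+\sqrt2\,\Gamma(1+\tfrac p2)^{1/p}|A|_{\rm op}\le\sqrt{p/e}\,|A|_{\rm op}+C|A|\qquad\text{for }p\ge1. \tag{3.5}$$
The same tail bound shows that $(Ax)^*\le C|A|\sqrt\ell$. Duality and the Hardy–Littlewood inequality then give
$$\Big|\int w\otimes x\,d\gamma_n\Big|\le C\int_0^1w^*\sqrt\ell\,ds,\qquad\text{and so}\qquad \|\Pi w\|_1\le C\int_0^1w^*\sqrt\ell\,ds. \tag{3.6}$$

**Sobolev type spaces.** Let $u\in E^1L^1$ and $0<\lambda<1$. The kernel of $T_\lambda$ with respect to $\gamma_n$ and its derivatives decay rapidly in $y$, locally uniformly in $x$. Therefore $T_\lambda u$ is smooth, and
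$$\mathcal ET_\lambda u=\lambda T_\lambda\mathcal Eu,\qquad \|\mathcal ET_\lambda u\|_X\le\|\mathcal Eu\|_X,\qquad T_\lambda u\to u\ \text{ in }L^1\text{ as }\lambda\to1. \tag{3.7}$$

## 4. A four-point identity

We write $A[v,w]=\sum_{j,k}A_{jk}v_jw_k$. Both this form and the dot product are extended bilinearly to complex vectors. The area measure of $S^2$ is denoted by $dS$.

**Lemma 4.1.** *Let $\alpha_0,\dots,\alpha_3$ be distinct modulo $2\pi$, and set*
$$c_l=\Big(\prod_{j\ne l}\sin\tfrac{\alpha_l-\alpha_j}2\Big)^{-1}.$$
*Then $\sum c_l=\sum c_l\cos\alpha_l=0$. Moreover, there are Borel maps $a,b\colon S^2\to S^2$, depending only on the angles, such that $(\omega,a(\omega),b(\omega))$ is orthonormal for a.e. $\omega$ and*
$$\sum_{l=0}^3c_l\,u(G\omega_{\alpha_l})\cdot Ge_3=\frac8\pi\int_{S^2}\frac{\mathcal Eu(G\omega)[Ga(\omega),Gb(\omega)]}{\prod_l|\omega-\omega_{\alpha_l}|}\,dS(\omega) \tag{4.1}$$
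*for every $u\in C^1(\mathbb R^n;\mathbb R^n)$ and every real $n\times3$ matrix $G$.*

**Proof.** For $z\in\mathbb C$, let
$$\varpi(z)=\frac{(2\operatorname{Re}z,\ 2\operatorname{Im}z,\ |z|^2-1)}{1+|z|^2},\qquad N(z)=\big(1-z^2,\ \mathrm i(1+z^2),\ 2z\big),\qquad\zeta=\frac{N}{1+|z|^2}.$$
Thus $\varpi$ is the inverse stereographic projection. Direct computation gives
$$\partial_{\bar z}\varpi=\frac N{(1+|z|^2)^2},\qquad\zeta\cdot\zeta=0,\qquad|\zeta|^2=2,\qquad\zeta\cdot\varpi=0 .$$
Hence $(\varpi,\operatorname{Re}(\tau\zeta),\operatorname{Im}(\tau\zeta))$ is orthonormal whenever $|\tau|=1$.

Define $W(z)=u(G\varpi(z))\cdot GN(z)$. Since $N$ is holomorphic,
$$\partial_{\bar z}W=\nabla u(G\varpi)[G\zeta,G\zeta]=\mathcal Eu(G\varpi)[G\zeta,G\zeta].$$
This function is bounded, and $W=O(|z|^2)$ at infinity. Set $z_l=e^{\mathrm i\alpha_l}$ and $Q(z)=\prod_l(z-z_l)$. Apply the Cauchy–Pompeiu formula to $W/Q$ on large discs. Since $W/Q=O(|z|^{-2})$, the boundary term vanishes in the limit, and
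$$\sum_l\frac{W(z_l)}{Q'(z_l)}=-\frac1\pi\int_{\mathbb C}\frac{\partial_{\bar z}W}{Q}\,dA .$$

With $\Sigma=\sum\alpha_l$, one has $Q'(z_l)=(2\mathrm i)^3e^{\mathrm i\Sigma/2}z_l/c_l$. The identities $\sum_lz_l^k/Q'(z_l)=0$ for $k=1,2$ now give the first assertion.

Next, $N(z_l)=2z_l(e_3+\mathrm i\,\omega_{\alpha_l+\pi/2})$. Consequently,
$$\sum_lc_l\,u(G\omega_{\alpha_l})\cdot G\big(e_3+\mathrm i\,\omega_{\alpha_l+\pi/2}\big)=\frac{4\mathrm i}\pi e^{\mathrm i\Sigma/2}\int_{\mathbb C}\frac{\mathcal Eu(G\varpi)[G\zeta,G\zeta]}{Q}\,dA .$$
Choose a Borel function $\tau$ with $\tau^2=-e^{\mathrm i\Sigma/2}|Q|/Q$, and write $\tau\zeta=a+\mathrm ib$. The real part of the right-hand side is
$$\frac4\pi\int_{\mathbb C}\operatorname{Im}\,\mathcal Eu(G\varpi)[G\tau\zeta,G\tau\zeta]\,\frac{dA}{|Q|}=\frac8\pi\int_{\mathbb C}\mathcal Eu(G\varpi)[Ga,Gb]\,\frac{dA}{|Q|}.$$
Finally, $dS=4(1+|z|^2)^{-2}dA$ and $\prod_l|\varpi(z)-\varpi(z_l)|=4(1+|z|^2)^{-2}|Q(z)|$. This proves (4.1). ∎

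We use two configurations of angles. The first is adapted to moments. Given $0<\lambda\le\frac12$, let $\varepsilon=\arcsin\lambda$ and
$$(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=\big(0,\ \tfrac\pi2-\varepsilon,\ \tfrac\pi2,\ -\tfrac\pi2\big),\qquad D_\lambda u=\sum_l\frac{c_l}{c_0}\,u(\xi_{\alpha_l}).$$
The first assertion of Lemma 4.1 gives $c_1/c_0=-1/\lambda$ and $(c_2+c_3)/c_0=1/\lambda-1$. Hence
$$\mathbb E\,[D_\lambda u\mid\xi_0=x]=u(x)-\tfrac1\lambda T_\lambda u(x)+\big(\tfrac1\lambda-1\big)\int u\,d\gamma_n. \tag{4.2}$$

**Lemma 4.2.** *If $u\in E^1L^p$, $1\le p<\infty$ and $0<\lambda\le\frac12$, then*
$$\|D_\lambda u\|_p\le\big(2\log\tfrac1\lambda+C\big)\,\|\mathcal Eu(\xi_0)\,\eta\|_p .$$

**Proof.** By (3.7), Jensen's inequality and Fatou's lemma, we may assume that $u\in C^1$. Let $g$ be a standard Gaussian variable. The $L^p$ norm of the left-hand side of (4.1) equals $|c_0|\,\|g\|_p\|D_\lambda u\|_p$. For a.e. fixed $\omega$, the numerator on the right has $L^p$ norm $\|g\|_p\|\mathcal Eu(\xi_0)\eta\|_p$. Also,
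$$|c_0|^{-1}=\tfrac12\sin(\tfrac\pi4-\tfrac\varepsilon2)\le\tfrac1{2\sqrt2}.$$
By Minkowski's inequality, and since $\varepsilon\ge\lambda$, it suffices to show that
$$\int_{S^2}\frac{dS}{\prod_l|\omega-\omega_{\alpha_l}|}\le\frac\pi{\sqrt2}\log\frac1\varepsilon+C. \tag{4.3}$$

If $\varepsilon\ge\frac14$, the four points are uniformly separated and (4.3) is clear. Otherwise, set $d=|\omega-\omega_{\alpha_2}|$, and recall that the cap $\{d<r\}$ has area $\pi r^2$. The region $\{d\ge\frac12\}$ contributes $O(1)$. So does the region $\{d\le2\varepsilon\}$, where the integrand is at most $C\varepsilon^{-1}(d^{-1}+|\omega-\omega_{\alpha_1}|^{-1})$. In the remaining region the integrand equals
$$\frac{1+O(d+\varepsilon/d)}{2\sqrt2\,d^2}.$$
Integration yields (4.3). ∎

The second configuration is $\alpha_l=lh$, with $0<h\le\frac12$. Dividing by $c_0$ produces the difference
$$\Delta_h=u(\xi_0)-(1+2\cos h)\big(u(\xi_h)-u(\xi_{2h})\big)-u(\xi_{3h}).$$
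Define
$$K_h(\omega)=\frac{h^2}{\prod_l|\omega-\omega_{lh}|},\qquad H(G,\omega)=\big|\mathcal Eu(G\omega)[G(a+\mathrm ib),G(a+\mathrm ib)]\big|,$$
where $(\omega,a,b)$ is any orthonormal triple. The value of $H$ does not depend on the choice of $a$ and $b$. Thus $H(GR,\omega)=H(G,R\omega)$ for $R\in SO(3)$. We regard $H$ as a random variable, with $\omega$ uniform on $S^2$ and independent of $G$.

**Lemma 4.3.** *Let $u\in C^1$ and $0<h\le\frac12$. Then*
$$|\Delta_h\cdot\eta|\le h\int_{S^2}K_h(\omega)H(G,\omega)\,dS, \tag{4.4}$$
$$\|K_h\|_{L^1(S^2)}\le C,\qquad\|K_h\|_{L^{3/2}(S^2)}\le C/h. \tag{4.5}$$
*If $X$ satisfies (1.2), then $\|H\|_X\le C_X\|\mathcal Eu\|_X$.*

**Proof.** Here $|c_0|^{-1}\le\frac34h^3$, and the numerator in (4.1) is at most $H/2$ in absolute value. This gives (4.4).

Let $d$ be the distance from $\omega$ to the nearest of the four points. The other three distances are at least $\max\{d,h/4\}$. Hence $K_h\le Ch^2d^{-1}(h+d)^{-3}$, and (4.5) follows by integration.

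Let $A$ be symmetric, and let $\eta'$ be an independent copy of $\eta$. The real and imaginary parts of $A[\eta+\mathrm i\eta',\eta+\mathrm i\eta']$ are both distributed as $2A[\eta,\eta']$. By (3.5), their $L^p$ norms are at most $Cp|A|$. Setting $F=|\mathcal Eu(G\omega)|$, we deduce that
$$\mathbb P(H>kF\mid G\omega)\le r_k:=\min\{1,Ce^{-k/C}\}.$$
Now $H\le\sum_{k\ge0}F\chi_{\{H>kF\}}$, and the rearrangement of the $k$-th term is at most $F^*(\cdot/r_k)$. By (1.2), $\|H\|_X\le c\sum_kr_k^\delta\,\|F\|_X$. ∎

## 5. Basic estimates

**Proposition 5.1.** *Let $M\ge2$ and $u\in C^1\cap E^1L^1$. There exists a function $\psi\ge0$ on $(0,1)$ such that $\psi\prec C_MH$ and*
$$u^*(s)\le7u^*(Ms)+\frac{\psi(s)}{\sqrt{\ell(s)}}+C_M\|u\|_1\qquad\text{for }s\in(0,1). \tag{5.1}$$

**Proof.** Fix the least integer $m$ with $2^{m-1}\ge M$. Set $h_k=7\sqrt m\,2^{-k}$, and let $k_0$ be the least integer with $h_{k_0}\le\frac12$. To each integer $j\ge j_0:=4^{k_0}$ associate the integer $k\ge k_0$ for which $4^k\le j<4^{k+1}$. Then
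$$k_0\ge4,\qquad j\ge2m,\qquad49m\le jh_k^2\le196m. \tag{5.2}$$
With $\sigma$ as in (3.1), put $B_j=\{\sigma<2^{-j}\}$ and $t_j=u^*(2^{-j})$. Up to null sets, $|u|\ge t_j$ on $B_j$ and $|u|\le t_j$ outside $B_j$.

Let $R$ be uniformly distributed in $SO(3)$ and independent of $G$. In this proof, $\xi_\alpha$, $\eta$ and $\Delta_h$ are formed with the matrix $GR$, which has the same law as $G$. Set
$$\mu_k(G)=\mathbb P\big(\xi_0\in B_{4^k}\mid G\big).$$
We say that $G$ is *$k$-active* if $\mu_k(G)>2^{-6k}$. By Markov's inequality, this happens with probability at most $2^{6k-4^k}$.

*Step 1: selection of events.* For $j\ge j_0$, let $A_j$ be the event on which the following conditions hold:

- (a) $\xi_0\in B_j\setminus B_{j+1}$;
- (b) $|\Delta_{h_k}\cdot\eta|\ge\frac12|\Delta_{h_k}|$;
- (c) $\xi_{lh_k}\notin B_{j-m}$ for $l=1,2,3$;
- (d) $G$ is not $k'$-active for any $k'\ge k+2$.

These events are pairwise disjoint, by (a). Since $\eta$ is independent of $(\xi_\alpha)$, conditions (a) and (b) hold together with probability at least $2^{-j-2}$.

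By (3.4) and (5.2), for each $l\in\{1,2,3\}$ the probability that (a) holds and $\xi_{lh_k}\in B_{j-m}$ is at most
$$2^{-(j-m)(1+h_k^2/4)}\le2^{-j+m-6m}\le2^{-j-5}.$$
The probability that (d) fails is at most
$$\sum_{k'\ge k+2}2^{6k'-4^{k'}}\le2^{-4^{k+1}-5}\le2^{-j-5}.$$
Altogether,
$$\mathbb P(A_j)\ge2^{-j-3}. \tag{5.3}$$

*Step 2: an operator bounded on $L^1$ and $L^\infty$.* Let $\mathcal A_k$ be the union of the events $A_j$ with $4^k\le j<4^{k+1}$. For a function $\phi(G,\omega)$, define
$$\mathcal S\phi(G,R)=\sum_{k\ge k_0}\chi_{\mathcal A_k}(G,R)\int_{S^2}K_{h_k}(R^{-1}\omega)\,\phi(G,\omega)\,dS(\omega).$$
The events $\mathcal A_k$ are disjoint, so (4.5) shows that $\mathcal S$ has norm at most $C$ on $L^\infty$. The same bound on $L^1$ follows from Fubini's theorem, once we prove that
$$\sum_{k\ge k_0}\mathbb E_R\big[\chi_{\mathcal A_k}(G,R)\,K_{h_k}(R^{-1}\omega)\big]\le C\qquad\text{for all }G\text{ and }\omega. \tag{5.4}$$

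The point $R^{-1}\omega$ is uniform on $S^2$, and $\xi_0\in B_{4^k}$ on $\mathcal A_k$. By (4.5) and Hölder's inequality, the $k$-th term in (5.4) is at most
$$C\min\{1,\ \mu_k(G)^{1/3}/h_k\}.$$
If $G$ is not $k$-active, this is at most $C2^{-k}$. If the $k$-th term is nonzero, then by (d) the matrix $G$ is not $k'$-active for any $k'\ge k+2$. Hence at most two active indices give nonzero terms, and (5.4) follows. We conclude that $\mathcal SH\prec CH$.

*Step 3: conclusion.* On $A_j$, conditions (a) and (c) give $t_j-7t_{j-m}\le|\Delta_{h_k}|$. Condition (b) and (4.4) give $|\Delta_{h_k}|\le2h_k\,\mathcal SH$. By (5.2),
$$\psi_j:=\sqrt j\,(t_j-7t_{j-m})_+\le28\sqrt m\;\mathcal SH\qquad\text{a.s. on }A_j .$$
Let $\psi=\psi_j$ on $(2^{-j},2^{1-j}]$ for $j\ge j_0$, and $\psi=0$ elsewhere. By (5.3), $\psi^*(s)\le28\sqrt m\,(\mathcal SH)^*(s/8)$. Therefore $\psi\prec C_MH$.

If $s\in(2^{-j},2^{1-j}]$ with $j\ge j_0$, then $\ell(s)\le j$ and $Ms\le2^{m-j}$. Thus
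$$u^*(s)\le t_j\le7t_{j-m}+\frac{\psi_j}{\sqrt j}\le7u^*(Ms)+\frac{\psi(s)}{\sqrt{\ell(s)}}.$$
For the remaining values of $s$, one has $u^*(s)\le2^{j_0}\|u\|_1$. ∎

**Corollary 5.2.** *Let $X$ satisfy (1.2), let $0<\tau<\delta$, and let $u\in C^1\cap E^1X$. Then*
$$u^*(s)\le\frac{\phi(s)}{\sqrt{\ell(s)}}+C_\tau\|u\|_1\,s^{-\tau}\qquad\text{for }s\in(0,1), \tag{5.5}$$
*for some $\phi\ge0$ with $\|\phi\|_X\le C_{X,\tau}\|\mathcal Eu\|_X$. Moreover, every $u\in E^1X$ satisfies*
$$\|\sqrt\ell\,u^*\|_X\le C_X\big(\|\mathcal Eu\|_X+\|u\|_1\big). \tag{5.6}$$

**Proof.** Choose $M=7^{1/\tau}$, and iterate (5.1) until the argument of $u^*$ leaves $(0,1)$. If $M^ks<1$, then $\ell(s)\le(1+k\log M)\,\ell(M^ks)$. Also, $\sum_{k:\,M^ks<1}7^k\le\frac76s^{-\tau}$. Hence (5.5) holds with
$$\phi(s)=\sum_{k\ge0}M^{k\tau}\sqrt{1+k\log M}\;\psi(M^ks).$$
Since $\tau<\delta$, assumption (1.2) gives $\|\phi\|_X\le C_{X,\tau}\|\psi\|_X$. The required bound follows from $\psi\prec C_MH$ and Lemma 4.3.

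By (1.2), $\|\chi_{(0,2^{-k})}\|_X\le C_X2^{-k\delta}$. Summing over $k$ shows that $s^{-\tau}\sqrt{\ell(s)}$ belongs to $X$. With $\tau=\delta/2$, we obtain (5.6) for $C^1$ fields. The general case follows from (3.7) and the Fatou property. ∎

It remains to remove the lower-order term in (5.6). A compactness argument would lose the independence of $n$, so we interpolate with $L^2$ instead.

**Proposition 5.3.** *Every $u\in E^1L^1$ satisfies $\inf_{\rho\in\mathcal R}\|u-\rho\|_1\le C\|\mathcal Eu\|_1$.*

**Proof.** By (3.7), we may assume that $u\in C^1$. Set $\kappa=\|\mathcal Eu\|_1$. Apply (5.5) with $X=L^1$ and $\tau=\frac18$, and average it over $(s/2,s)$. Since $u^*$ is non-increasing, we get $u^*\le v_1+v_2$, where
$$v_1(s)=2\int_{s/2}^1\frac{\phi(r)}{r\sqrt{\ell(r)}}\,dr,\qquad v_2(s)=C\|u\|_1s^{-1/8}.$$
The function $v_1$ is non-increasing. Fubini's theorem and the bound $\int_0^r\sqrt\ell\le2r\sqrt{\ell(r)}$ give $\int_0^1v_1\sqrt\ell\le C\kappa$.

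With $\sigma$ as in (3.1), set $u_2=u\min\{1,v_2(\sigma)/|u|\}$ and $u_1=u-u_2$. Then $|u_1|\le v_1(\sigma)$ and $|u_2|\le v_2(\sigma)$. Hence
$$\|u_1\|_1\le\int_0^1u_1^*\sqrt\ell\,ds\le C\kappa,\qquad\|u_2\|_4\le C\|u\|_1. \tag{5.7}$$

Write $D=D_{1/2}$. Lemma 4.2 and (5.7) give $\|Du_2\|_1\le\|Du\|_1+C\|u_1\|_1\le C\kappa$ and $\|Du_2\|_4\le C\|u\|_1$. By Hölder's inequality,
$$\|Du_2\|_2\le C\kappa^{1/3}\|u\|_1^{2/3}.$$
The operator in (4.2) annihilates affine fields, and multiplies Hermite components of degree $k\ge2$ by $1-2^{1-k}\ge\frac12$. If $J$ denotes the orthogonal projection onto affine fields, it follows that
$$\|u_2-Ju_2\|_2\le2\|Du_2\|_2 .$$

Next, $Ju_2-\Pi u_2=Sx$, where $S=(\int u_2\otimes x\,d\gamma_n)^{\rm sym}$. By (5.7), $|u||x|$ is integrable. Integration by parts therefore gives
$$S=\int\mathcal Eu\,d\gamma_n-\Big(\int u_1\otimes x\,d\gamma_n\Big)^{\rm sym}.$$
Thus $|S|\le C\kappa$, by (3.6) and (5.7). Collecting these estimates, we find that
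$$\|u-\Pi u_2\|_1\le C\kappa+C\kappa^{1/3}\|u\|_1^{2/3}.$$
Apply this with $u$ replaced by $u-\rho$, for $\rho\in\mathcal R$. The infimum $d$ in the statement then satisfies $d\le C\kappa+C\kappa^{1/3}d^{2/3}$, whence $d\le C\kappa$. ∎

## 6. Sharpness

The first trial fields are one-dimensional, as in the scalar theory [9].

**Lemma 6.1.** *Let $X,Y$ be rearrangement-invariant spaces. Suppose that, for some $n$ and $C'$, one has $\|u-\Pi u\|_Y\le C'\|\mathcal Eu\|_X$ for all $u\in E^1X$. Then:*

(i) *every $f$ with $\sqrt\ell f^*\in X$ belongs to $Y$;*

(ii) *if $X=\exp L^\beta$, then $\exp L^{2\beta/(2+\beta)}\subset Y$.*

**Proof.** If $u=v(x_1)e_1$, then $\Pi u$ is constant. For such fields, $u\in E^1X$ implies $|u|\in Y$.

(i) Let $\Phi(t)=\gamma_1((t,\infty))$. Set $v(t)=0$ for $t\le0$, and
$$v(t)=\int_{\Phi(t)}^{1/2}f^*(r/2)\,\frac{dr}r\qquad\text{for }t>0.$$
Then $\|u\|_1\le2\|f\|_1$. Since $|\Phi'|\le C\Phi\sqrt{\ell(\Phi)}$ on $(0,\infty)$, we have
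$$|\mathcal Eu(x)|\le C\,(\sqrt\ell f^*)\big(\Phi(x_1)/2\big).$$
Thus $u\in E^1X$. On the other hand, $u^*(s)\ge f^*(s)\log2$ for $s<\frac14$. Hence $f\in Y$.

(ii) Take $v(t)=t_+^{1+2/\beta}$. Then $u\in E^1\exp L^\beta$, and $u^*$ is comparable to $\ell^{1/2+1/\beta}$ near zero. So $\ell^{1/2+1/\beta}\in Y$, which is equivalent to the claim. ∎

The endpoint $L^\infty$ requires a field that rotates.

**Lemma 6.2.** *Let $n\ge2$ and $r=(x_1^2+x_2^2)^{1/2}$. There exist $b\in\mathbb R$ and a field $w$ satisfying (1.4) with $\Lambda=\sqrt2$, such that $|w|=r\,|2\log r-b|$. In particular,*
$$w^*(s)=(1+o(1))\sqrt{2\ell(s)}\,\log\ell(s)\qquad\text{as }s\to0^+. \tag{6.1}$$

**Proof.** Let $\nu=(x_1,x_2,0,\dots,0)/r$ and $\nu^\perp=(-x_2,x_1,0,\dots,0)/r$. Set
$$w=(2\log r-b)\,r\nu^\perp,\qquad b=\int r^2\log r\,d\gamma_n .$$
This choice of $b$ gives $\Pi w=0$. Since $r\nu^\perp\in\mathcal R$, one has $\mathcal Ew=\nu\otimes\nu^\perp+\nu^\perp\otimes\nu$. This matrix has operator norm $1$ and Hilbert–Schmidt norm $\sqrt2$. Finally, $\gamma_n(\{r>t\})=e^{-t^2/2}$, and (6.1) follows. ∎

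## 7. Proofs of Theorems 1.1, 1.2 and 1.3

**Proof of Theorems 1.1 and 1.2.** Let $u\in E^1X$. By (5.6) for the space $L^1$ and by (3.6), $\Pi u$ is well defined. Proposition 5.3 provides $\rho\in\mathcal R$ with $\|u-\rho\|_1\le C\|\mathcal Eu\|_1$. Since $\Pi\rho=\rho$, the same two inequalities give
$$\|u-\Pi u\|_1\le\|u-\rho\|_1+\|\Pi(u-\rho)\|_1\le C\int_0^1(u-\rho)^*\sqrt\ell\,ds\le C\|\mathcal Eu\|_1 .$$
Applying (5.6) to $u-\Pi u$ now yields (1.3). The choice $X=L^1$ gives (1.1). Optimality is Lemma 6.1(i). ∎

**Remark 7.1.** Let $u$ belong to the space $LD^p$ of [2], with $1\le p<\infty$. In coordinates, $u$ is an integrable $\ell^2$-valued function of a standard Gaussian sequence, and $|\mathcal Eu|\in L^p$. Let $u^{(n)}$ be the conditional expectation of its first $n$ components, given the first $n$ variables. Then $\|\mathcal Eu^{(n)}\|_p\le\|\mathcal Eu\|_p$ and $u^{(n)}\to u$ in $L^1$. By the Fatou property, (5.6) holds for $u$ with $X=L^p$. This is the embedding announced after Theorem 1.2.

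**Proof of Theorem 1.3.** We may assume that $\Pi u=0$. Equation (4.2) and Lemma 4.2 give
$$\|u\|_p\le\tfrac1\lambda\|T_\lambda u\|_p+\big(2\log\tfrac1\lambda+C\big)\|\mathcal Eu(\xi_0)\eta\|_p . \tag{7.1}$$
Choose $\lambda=\frac12$ and $p_k=1+4^k$. By (3.2) and (3.5),
$$\|u\|_{p_k}\le2\|u\|_{p_{k-1}}+C2^k\|\mathcal Eu\|_{p_k}\qquad\text{for }k\ge1 .$$
Theorem 1.2 gives $\|u\|_{p_0}\le C\|\mathcal Eu\|_{p_0}$. By induction,
$$\|u\|_{p_k}\le C2^k\sum_{j=0}^k\|\mathcal Eu\|_{p_j}. \tag{7.2}$$

Recall that $\|f\|_p\le C_\beta\,p^{1/\beta}\|f\|_{\exp L^\beta}$. For every $p\ge2$, inequality (7.2) thus implies that
$$\|u\|_p\le C_\beta\,p^{\frac12+\frac1\beta}\|\mathcal Eu\|_{\exp L^\beta}\qquad\text{and}\qquad\|u\|_p\le C\sqrt p\,\log p\;\|\mathcal Eu\|_\infty .$$
Both inequalities of the theorem now follow from Chebyshev's inequality in the form
$$u^*(s)\le s^{-1/p}\|u\|_p\le\sqrt e\,\|u\|_p,\qquad p=2\ell(s). \tag{7.3}$$
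Optimality in Part (i) is Lemma 6.1(ii). In Part (ii), any admissible target contains $|w|$, with $w$ as in Lemma 6.2. By (6.1), it contains $\exp(L/\log L)^2$. ∎

## 8. Improved integrability and existence of maximizers

Set $\Psi(t)=t^2/\log^2(e+t)$. This function is increasing on $[0,\infty)$.

**Proposition 8.1.** *Every field satisfying (1.4) obeys*
$$u^*(s)\le\sqrt{2\ell(s)}\,\big(\log\ell(s)+C\Lambda\big)\qquad\text{for }s\in(0,1), \tag{8.1}$$
*and*
$$\int_{\mathbb R^n}\exp\Big(\tfrac18\Psi(|u|)+|u|\Big)\,d\gamma_n\le C_\Lambda. \tag{8.2}$$

**Proof.** Let $p\ge4$, and apply (7.1) with $\lambda=p^{-1/2}$. By (3.2) and Theorem 1.2, $\|T_\lambda u\|_p\le\|u\|_2\le C\Lambda$. Together with (3.5), this gives
$$\|u\|_p\le C\Lambda\sqrt p+(\log p+C)\big(\sqrt{p/e}+C\Lambda\big)\le\sqrt{p/e}\,(\log p+C\Lambda).$$
Now (7.3) yields (8.1) when $\ell(s)\ge2$. For the other values of $s$, it follows from $\|u\|_2\le C\Lambda$.

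Write $L=\ell(s)$, and let $t_L$ be the right-hand side of (8.1). For large $L$, one has $\log(e+t_L)\ge\frac12\log L+\log\log L$. Hence
$$\tfrac18\Psi(t_L)\le L\Big(\frac{\log L+C\Lambda}{\log L+2\log\log L}\Big)^2\le L-\frac L{\log L}$$
for $L\ge L_0$, where $L_0$ depends only on $\Lambda$. Since $|ds|=e^{1-L}dL$, the integral in (8.2) is at most
$$C_\Lambda+e\int_{L_0}^\infty\exp\Big(t_L-\frac L{\log L}\Big)\,dL<\infty. \qquad∎$$

**Proof of Theorem 1.4.** Part (i) is contained in (8.2). For the field $w$ of Lemma 6.2, equation (6.1) gives $\Psi(w^*(s))=(8+o(1))\,\ell(s)$ as $s\to0^+$. The integral in (1.5) therefore diverges when $\theta>\frac18$. ∎

**Proof of Theorem 1.5.** We argue as in [8, Section 8]. Let $\{u_k\}$ be a maximizing sequence. It is bounded in $L^2(\gamma_n)$, and $\{\mathcal Eu_k\}$ is bounded in $L^\infty$. By the classical $L^2$ Korn inequality on balls and Rellich's theorem, a subsequence converges a.e. and weakly in $L^2(\gamma_n)$ to a field $u$. We may also assume that $\mathcal Eu_k\to\mathcal Eu$ weakly$^*$ in $L^\infty$.

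The constraints (1.4) are preserved under these limits, so $u$ is admissible. By (8.2), the functions $\exp(\theta\Psi(|u_k|))$ are equi-integrable. Vitali's theorem shows that their integrals converge to $\int\exp(\theta\Psi(|u|))\,d\gamma_n$. Hence $u$ is a maximizer. ∎
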